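# Persistence of the Localized Regime in the Kicked Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The largest eigenvalue $\lambda_0(t)$ of the disorder-averaged double dual operator has been proposed as an indicator of localization in kicked spin chains. It equals one at the ergodic self-dual point and tends to two for non-interacting spins. Whether it stays near two at a fixed nonzero Ising coupling $J$ has been studied by finite-time perturbation theory and by simulations of short chains. We prove that for small $J$ it is at least $e^{-|J|^c}$ times its non-interacting value at every time, with an absolute constant $c>0$. The corresponding bound on the spectral form factor holds for every chain length and all times up to the Heisenberg time $T_H$. Consequently the Thouless time is at least of order $T_H^{1-O(|J|^c)}$. No assumption on level statistics is made.

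## I. Introduction

Spectral correlations are a standard means of distinguishing ergodic from localized quantum systems. In kicked chains they can be studied with the dual operator, which propagates along the chain at a fixed number of time steps [1]. By averaging two copies of this operator, Bertini, Kos and Prosen derived the random-matrix form factor of the disordered kicked Ising chain (KIC) at its self-dual point [2].

Departures from self-duality were investigated in Ref. [3] and by Waltner and Braun [4], who proposed the largest eigenvalue $\lambda_0(t)$ of the averaged operator as a witness of localization. Their expansion around non-interacting spins gives a negative correction of order $J^2t\ln t$, which grows without bound and therefore cannot determine the large-time behavior. From simulations of up to 15 spins they concluded that $\lambda_0(t)$ decays to one for $J\gtrsim0.2$ and stops decaying at smaller coupling. Garratt and Chalker found $\lambda_0\approx2$ numerically in another weakly coupled Floquet chain [5]. Related spectral Lyapunov exponents were studied in Ref. [6]. Exact form factors are known for special circuits with strictly local integrals of motion [7].

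For generic interactions, extrapolation from short chains is delicate, because rare regions may restore ergodicity at much larger sizes and times [8,9]. For static random-field chains, many-body localization has been proved under the assumption of limited level attraction [10,11]. Without that assumption, De Roeck, Giacomin, Huveneers and Prośniak proved it on a set of samples whose probability is at least exponentially small in the chain length [12].

Here we prove that the localized regime of $\lambda_0(t)$ exists. The main observation is that an exponentially small set of samples suffices. We construct a set of probability at least $e^{-\xi N}$, with $\xi$ small, on which the average of $|\mathrm{Tr}\,U^t|^2$ is $2^N$ up to a small exponential factor. All other samples contribute non-negatively. This requires a driven counterpart of the construction of Ref. [12], with analytic control of the dependence on the fields. It also requires an estimate of the trace that remains valid as $N\to\infty$ at fixed $t$. Both are derived below.

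Section II defines the model and states the result. Section III treats short times. Section IV gives the normal form that is used in Section V to treat large times. The Thouless time is bounded in Section VI, and Section VII concludes. The appendices contain the proof of the normal form.

## II. Evolution operators, form factor and main result

The Floquet operator of a ring of $N\ge3$ spins is
$$
U=\exp\Big(-iJ\sum_{n=1}^N\sigma^z_n\sigma^z_{n+1}\Big)\prod_{n=1}^N u_n(h_n),\qquad u(h)=e^{-ih\sigma^z}e^{-ib\sigma^x},
\tag{1}
$$
with a fixed kick strength $0<b<\pi/2$. Shifting a field by $\pi$ changes only the sign of $U$. We therefore take the $h_n$ independent, with a common, strictly positive, continuously differentiable density on $[0,\pi]$. This includes Gaussian fields of any nonzero width. The setting of Ref. [4] is $b=\pi/4$ with the uniform density.

With $T_H=2^N$, the spectral form factor is
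$$
K_N(t)=\frac{\langle|\mathrm{Tr}\,U^t|^2\rangle}{T_H}=\frac{\mathrm{Tr}\,\mathcal A(t)^N}{T_H}.
\tag{2}
$$
Here $\mathcal A(t)=\langle w(h)\otimes w(h)^*\rangle$ is the double dual operator, where
$$
w(h)_{\boldsymbol\sigma\boldsymbol\sigma'}=\prod_{k=1}^t e^{-iJ\sigma_k\sigma_k'}\,u(h)_{\sigma_{k+1}\sigma_k},\qquad \sigma_{t+1}=\sigma_1 .
$$
We write $\lambda_0(t)$ for the largest modulus of an eigenvalue of $\mathcal A(t)$.

The eigenvalues of $u(h)$ are $e^{\pm i\omega(h)}$, with $\omega(h)=\arccos(\cos b\cos h)$. At $J=0$ the eigenvalue $\lambda_0(t)$ equals
$$
\lambda_{\rm free}(t)=\langle4\cos^2 t\omega\rangle=2+O(t^{-1/2}).
\tag{3}
$$
The estimate follows by stationary phase at $h=0,\pi$. Since $\lambda_{\rm free}(t)>0$ for every $t$, it is bounded away from zero.

**Theorem.** *Let $c=10^{-7}$. There is $J_0>0$, depending only on $b$ and the field density, such that for $0<|J|\le J_0$, all $N\ge3$ and all integers $1\le t\le T_H$,*
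$$
K_N(t)\ \ge\ \Big[\tfrac12\lambda_{\rm free}(t)\Big]^N e^{-|J|^cN}.
\tag{4}
$$
*Consequently,*
$$
\lambda_0(t)\ge e^{-|J|^c}\lambda_{\rm free}(t)\quad\text{for all }t\ge1,\qquad
\liminf_{t\to\infty}\lambda_0(t)\ge 2e^{-|J|^c}.
\tag{5}
$$

Equation (5) follows from (4) by using $\mathrm{Tr}\,\mathcal A^N\le4^t\lambda_0^N$ and letting $N\to\infty$. The exponent $c$ is not optimized.

Below, $C$ denotes constants that depend only on $b$ and the density. The coupling is always taken sufficiently small, independently of $N$ and $t$.

## III. Short times: expansion around non-interacting spins

Since $b\le\omega\le\pi-b$, we can write $u=q\,e^{-i\omega\sigma^z}q^{-1}$, with $q(h)$ analytic near $[0,\pi]$ and unitary for real $h$. Put $\omega_n=\omega(h_n)$, $H_0=\sum_n\omega_n\sigma_n^z$ and $a_n=q(h_n)^{-1}\sigma^z_nq(h_n)$. Then $U$ is unitarily equivalent to the one-period propagator of
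$$
H(\tau)=H_0+\sum_nV_{\{n,n+1\}}(\tau),\qquad V_{\{n,n+1\}}=Je^{-i\tau H_0}a_na_{n+1}e^{i\tau H_0},
\tag{6}
$$
defined for $0\le\tau<1$ and continued periodically.

An *arc* is a set of consecutive sites. A *word* on an arc is a matrix unit $|s\rangle\langle s'|$ in the $\sigma^z$ basis of that arc. Its *letter* at $n$ is $(s_n,s_n')$, and its *flips* are the sites with $s_n\ne s_n'$.

Consider a Hamiltonian $D(\tau)+\sum_AV_A(\tau)$ with $D$ diagonal. In the squared modulus of the trace of its propagator, expand both factors in Dyson series and each $V_A$ in words. A *history* consists of two initial configurations $s,s'$ and two time-ordered lists of words, with their times, that generate closed paths $s(\tau),s'(\tau)$. Its weight is the product of the word coefficients times $-i$, complex conjugated on the second path, multiplied by $e^{-i\phi}$, where
$$
\phi=\int_0^t\big[D(s(\tau),\tau)-D(s'(\tau),\tau)\big]\,d\tau .
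\tag{7}
$$

We sum histories with the following standard consequence of the Kotecký–Preiss criterion [13]. Divide the ring into $M$ consecutive cells. Suppose that numbers $\zeta(\mathcal X)$, indexed by sets of cells, satisfy:

- $\zeta(\emptyset)=1$ and $|\zeta(\mathcal X)|\le\eta^{|\mathcal X|}$;
- $\zeta(\mathcal X\cup\mathcal X')=\zeta(\mathcal X)\zeta(\mathcal X')$ whenever the two sets are at distance at least three.

Then, for $\eta$ below an absolute constant,
$$
\Big|\ln\Big|\sum_{\mathcal X}\zeta(\mathcal X)\Big|\Big|\le C\eta M.
\tag{8}
$$
The criterion applies because at most $C^j$ sets of size $j$ contain a given cell and cannot be split in this way.

Apply this to (6) with single sites as cells. Let $\zeta(\mathcal X)$ be the averaged sum of the histories whose words cover exactly $\mathcal X$, divided by $\lambda_{\rm free}^N$. Each uncovered site contributes $\lambda_{\rm free}$ to that sum, and $\zeta$ factorizes as required. Covering $\mathcal X$ takes at least $|\mathcal X|/2$ words, so $|\zeta(\mathcal X)|\le(C\sqrt{|J|t})^{|\mathcal X|}$ for $|J|t\le1$. For small $|J|t$, Eq. (8) gives
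$$
\Big|\frac1N\ln K_N(t)-\ln\frac{\lambda_{\rm free}(t)}2\Big|\le C\sqrt{|J|t}.
\tag{9}
$$

## IV. Removal of spin flips up to a given length

At larger times we first change frame. A periodic unitary $R(\tau)$ transforms $H$ into $R^{-1}HR-iR^{-1}\dot R$ and preserves the trace of the propagator at integer times. We use the parameters
$$
B=|J|^{-1/30000},\quad \delta=B^{-1/216},\quad \theta=B^{-9000},\quad \epsilon=B^{-10000},\quad r_k=B^{-10k}.
\tag{10}
$$

**Proposition.** *Let $2\le\ell\le N/8$. There is a set $G\subset[\delta,\pi-\delta]^N$ of probability at least $e^{-C\delta N}$ with the following property. For $h^0\in G$ and real $h$ with $\max_n|h_n-h_n^0|<r_\ell$, a periodic unitary transforms (6) into*
$$
H_0+\sum_{2\le|A|\le3\ell/2}D_A(\tau)+\sum_{\ell<|A|\le N/4}V_A(\tau)+\mathcal R(\tau).
\tag{11}
$$
*The sums run over arcs, all terms are Hermitian, and the $D_A$ are diagonal. The terms $D_A,V_A$ act in $A$ and depend only on the fields in $A$. They are analytic in the complex polydisc of radius $r_{\min(|A|,\ell)}$ around $h^0$, and*
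$$
\|D_A\|_*+\|V_A\|_*\le\theta^{|A|},\qquad \|\mathcal R(\tau)\|\le2N\theta^{N/4}.
\tag{12}
$$
*Here $\|\cdot\|_*$ is the sum over words of the supremum of the modulus of the coefficient, taken over $\tau$ and the polydisc.*

The essential point is that the probability bound is independent of $\ell$.

The proof treats one arc at a time, following the local conjugation method of Fröhlich and Pizzo [14]. Periodic changes of frame were applied to driven localization in Ref. [15]. From Refs. [10,12] we take the strategy of estimating strongly overlapping processes inductively and the others probabilistically, with a separate integration variable for each small divisor. The divisor vertices of Appendix B correspond to the triads of Ref. [12], and matrix-unit labels also appear in Ref. [11]. Those theorems concern static chains, so we give a complete proof.

## V. Large times: lower bound on $\lambda_0$

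Equation (9) proves (4) for $t\le B^{40}$. Now let $B^{40}<t\le2^N$, and choose the integer $\ell$ with
$$
B^{20\ell}\le t<B^{20(\ell+1)}.
\tag{13}
$$
Then $2\le\ell\le N/100$.

Partition $[\delta,\pi-\delta]$ into equal intervals of length $\rho\in[r_\ell/4,r_\ell/2]$. Their products are boxes in field space. The boxes that meet $G$ have total probability at least $e^{-C\delta N}$. Fix one of them. The normal form (11) holds throughout this box, and the fields conditioned on it are independent. We first omit $\mathcal R$.

Divide the ring into cells of between $2\ell$ and $4\ell$ sites, so that each $D_A$ meets at most two neighboring cells. Call a cell *active* in a history if it meets one of the words or contains a site with $s_n\ne s_n'$. Let $\zeta(\mathcal X)$ be $2^{-N}$ times the box average of the sum of histories with active set $\mathcal X$.

Diagonal terms that avoid the active cells cancel in (7). Hence $\zeta(\emptyset)=1$, and a weight depends only on the spins and fields in the active cells and their neighbors. This gives the factorization required for (8).

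To bound $\zeta(\mathcal X)$, fix a history and let $\mathcal Y\subset\mathcal X$ be the set of cells met by its words.

*Cells outside $\mathcal Y$.* Each cell of $\mathcal X\setminus\mathcal Y$ contains a site at which the two paths differ at all times. Select at least a third of these cells, no two adjacent, and one such site in each.

The word coefficients do not depend on the selected fields, and no $D_A$ contains two selected sites. With the other fields fixed, the average over the selected fields is therefore a product of one-dimensional integrals. We have $\omega'\ge\delta/C$ on the box. Cauchy's estimate bounds the first two derivatives of $D_A$ by $C(\theta B^{20})^{|A|}$. Thus, for a selected site,
$$
|\partial_{h_n}\phi|\ge t\delta/C,\qquad|\partial^2_{h_n}\phi|\le Ct.
$$
One integration by parts bounds each normalized integral by
$$
\frac{C}{t\rho\delta}+\frac{C}{t\delta^2}\le B^{-9\ell}.
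$$
Together these integrals give a factor at most $B^{-3\ell|\mathcal X\setminus\mathcal Y|}$.

*Cells in $\mathcal Y$.* A word on an arc $A$ with $|A|>\ell$ meets at most $3|A|/\ell$ cells. If the words of the history have arcs $A_j$, it follows that
$$
1\le B^{-3\ell|\mathcal Y|}\prod_jB^{9|A_j|}.
$$
We insert this factor and sum the moduli of the coefficients over all lists and times. Since $t\le B^{20|A|}$ for $|A|>\ell$, that sum, without the factor $B^{-3\ell|\mathcal Y|}$, is at most
$$
\exp\Big(2t\sum_{A\subset\mathcal X,\ |A|>\ell}(B^9\theta)^{|A|}\Big)\le e^{4\ell|\mathcal X|}.
$$

There are at most $2^N2^{4\ell|\mathcal X|}$ choices of $s,s'$. Combining these estimates gives
$$
|\zeta(\mathcal X)|\le\big[(2e)^4B^{-3}\big]^{\ell|\mathcal X|}\le B^{-|\mathcal X|}.
$$
By (8), the box average of the squared modulus of the trace is $2^Ne^{O(N/B)}$. In particular it is at least one.

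By Duhamel's formula, restoring $\mathcal R$ changes the trace by at most $2^Nt\cdot2N\theta^{N/4}\le B^{-1}$. The triangle inequality in $L^2$ therefore gives
$$
\langle|\mathrm{Tr}\,U^t|^2\rangle_{\rm box}=2^Ne^{O(N/B)}.
\tag{14}
$$

We sum (14) over the boxes that meet $G$ and discard the non-negative contribution of all other fields. This yields
$$
K_N(t)\ge e^{-C\delta N},\qquad B^{40}<t\le T_H.
\tag{15}
$$
In this range $\lambda_{\rm free}(t)/2\le1+CB^{-20}$. Since $\delta=|J|^{1/6480000}=o(|J|^c)$, Eq. (15) implies (4). This proves the theorem, given the proposition.

## VI. Bound on the Thouless time

As in Ref. [4], let $t_{Th}$ be the time beyond which the deviation of $K_N$ from the orthogonal random-matrix form factor is smaller than that form factor itself. The latter is at most $2t/T_H$. Hence $K_N(t)\le4t/T_H$ is necessary for $t_{Th}\le t\le T_H$.

For large $N$, Eq. (15) contradicts this inequality at $t=\lfloor T_He^{-|J|^cN}/5\rfloor$. Therefore
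$$
t_{Th}\ \ge\ \tfrac15\,T_H^{\,1-|J|^c/\ln2}.
\tag{16}
$$
The Thouless time is thus exponential in $N$ on a whole interval of nonzero couplings. The exponent in (16) tends to that of the Heisenberg time as $J\to0$. The logarithmic growth obtained in Ref. [4] closer to self-duality cannot extend to this interval.

The same bound excludes spectral rigidity. Consider a uniformly placed window containing on average $L$ eigenphases. The variance of their number, over position and disorder, is
$$
\Sigma^2(L)=\frac{2T_H}{\pi^2}\sum_{t\ge1}\frac{\sin^2(\pi Lt/T_H)}{t^2}K_N(t).
$$
Keeping only $T_H/(4L)\le t\le T_H/(2L)$ gives
$$
\Sigma^2(L)\ge C^{-1}Le^{-|J|^cN},\qquad 1\le L<T_H/(4B^{40}).
\tag{17}
$$
For comparison, Poisson statistics gives $L$, and random-matrix statistics gives a growth of order $\ln L$.

## VII. Conclusion

We proved that weak interactions lower the largest eigenvalue of the double dual operator by at most a power of $J$, uniformly in time. This establishes the regime inferred numerically in Ref. [4], in which $\lambda_0(t)$ never relaxes to its ergodic value. The result holds for every kick strength $0<b<\pi/2$ and every positive $C^1$ field density.

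The proof also shows a limitation of $\lambda_0$ as a witness. Exponentially rare samples already produce the lower bound, so it would hold even if typical long chains eventually thermalized. It does not prove localization of typical samples.

Our $J_0$ is far below the numerical threshold $J\approx0.2$. We have not obtained a matching upper bound for $t\gtrsim1/|J|$, nor a gap below $\lambda_0(t)$. Whether $\lambda_0(t)$ tends exactly to two remains open.

## Appendix A: Successive changes of frame

The *steps* are the arcs $I$ with $2\le|I|\le\ell$, taken in a fixed order of non-decreasing length. Before step $I$ the Hamiltonian is
$$
\sum_AD_A+\sum_AV_A+\mathcal R,
$$
where the $D_A$ are diagonal, $D_{\{n\}}=\omega_n\sigma_n^z$, and $V_A=0$ for all earlier steps $A$. We start from (6). This appendix defines the recursion, and Appendix C shows that it can be carried out.

Put $k=|I|$, and let $I^+$ be $I$ enlarged by $\lfloor k/4\rfloor$ sites on each side. For $I\subset A\subset I^+$ define
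$$
D[A]=\sum_{A'\subset A}D_{A'},\qquad \mathcal L_AX=[D[A],X]-i\dot X.
$$
The map $\mathcal L_A$ acts on periodic off-diagonal operators on $A$ whose flips lie in $I$. On the coefficient of $|s\rangle\langle s'|$ its inverse is
$$
(\mathcal L_A^{-1}Y)(\tau)=\frac{i}{1-e^{-i\bar d_A}}\int_{\tau-1}^{\tau}e^{-i\int_{\tau'}^\tau d_A}\,Y(\tau')\,d\tau'.
\tag{A1}
$$
Here $d_A=D[A](s)-D[A](s')$, and the bar denotes the average over a period. We call $|1-e^{-i\bar d_A}|$ a *divisor*.

Set $S[A]=-\mathcal L_A^{-1}V_I^{\rm off}$ and
$$
S_{[x,y]}=S[x,y]-S[x+1,y]-S[x,y-1]+S[x+1,y-1],
\tag{A2}
$$
omitting terms whose arc does not contain $I$. Then $S:=S[I^+]=\sum_{I\subset A\subset I^+}S_A$.

The change of frame is $e^X$, with $X=\mathcal L_{I^+}^{-1}Y$. It transforms $D[I^+]+V_I$ into $D[I^+]+V_I+Y+Q(Y)$, where
$$
Q(Y)=e^{-X}V_Ie^X-V_I+\int_0^1\big(e^{-zX}Ye^{zX}-Y\big)\,dz.
$$
We choose $Y$ to solve
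$$
Y=-(V_I+Q(Y))^{\rm off}.
\tag{A3}
$$

The terms are then updated as follows.

1. Remove $V_I$, add $V_I^{\rm diag}$ to $D_I$, and add $Q^{\rm diag}$ to $D_{I^+}$.
2. Let $W$ be a term $V_A$ with $A\ne I$, or a term $D_A$ that meets $I$ and is not contained in $I^+$. Keep $W$. Add each nonzero $[W,S_{A'}]$ to $V_{A\cup A'}$. If $\Psi(W)=e^{-X}We^X-W-[W,S]$ is nonzero, add it to $V_{A\cup I^+}$.
3. Conjugate $\mathcal R$, and move into it all new terms whose arc is longer than $N/4$.

Diagonal terms that avoid $I$ commute with $X$, so these rules are exact. In rule 2 we always have $|A|\ge k/4$, and the new arcs strictly contain $I$. All arcs that occur have fewer than $N/2$ sites and can be treated as intervals on a line.

A term with arc $A$ is computed only from terms with arcs inside $A$. The recursion can therefore be run inside any arc by itself, using only the fields there.

## Appendix B: Diagrams

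A *diagram* is a finite rooted tree with a word on an arc $A_v$ at each vertex $v$. The root arc has at most $N/2$ sites. The arc of an inner vertex is the union of the arcs of its children. At a site covered by only one child, the vertex inherits that child's letter.

Each inner vertex $v$ carries a step $I$, whose length we denote by $k_v$, and has one of two types.

- A *divisor vertex* has a main child with arc $I$ and at least one flip. It has up to two further children, with diagonal words on arcs that meet $I$ and lie in $I^+$. Its flips are those of its main child.
- A *product vertex* has two children with intersecting arcs. The *generator* is a leaf or a divisor vertex of the same step, with arc between $I$ and $I^+$. The *host* has an arc of length at least $|I|/4$. If the generator is a divisor vertex, the intersection of the two arcs must contain a flip of the generator or of the product vertex.

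Every divisor vertex other than the root is a generator. Apart from the equality just specified, steps become strictly later towards the root.

The *order* $|g|$ is the sum of the lengths of the leaf arcs. The *excess* is
$$
e(g)=|g|-|A_{\rm root}|=\sum_{v\ \rm inner}o_v,\qquad o_v=\sum_{v'\text{ child of }v}|A_{v'}|-|A_v|.
$$
An *overlap* of $v$ is a nonempty intersection of the arcs of two of its children. There are at most three, each of length at most $o_v$.

### 1. Number of diagrams

*A diagram has at most $|g|$ divisor vertices, and the product of their $k_v$ is at most $e^{5|g|}$. At most $C^m$ diagrams have order $m$ and a given root arc.*

There are fewer product vertices than leaves, which gives the first assertion. Both subtrees below a product vertex $p$ have order at least $k_p/4$. By induction, a subtree containing $j\ge1$ product vertices with $k_p\ge k$ has order at least $(j+1)k/4$. Thus
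$$
\sum_p\ln k_p\le\sum_{k\ge2}\frac{4|g|}{k}\ln\frac{k}{k-1}\le4|g|.
\tag{B1}
$$
A divisor vertex at the root contributes one further factor of at most $|g|$. This proves the second assertion.

To count diagrams, we first omit the letters and generate the remaining *shapes* at random. Begin with the root open. If the root is a divisor vertex, choose its step and the arcs of its children, in at most $Cm^6$ ways, and open the children instead.

Run through the steps in reverse order. At a step $I$ of length $k$, each open vertex whose arc contains $I$ becomes a product vertex with probability $k^{-2}$. In that case choose uniformly the type of its generator and the arcs of the host, the generator and the generator's children. Each new endpoint lies in $I^+$ or is an endpoint of the parent, so there are at most $k^C$ choices. The host and the generator's children are open for the remaining steps. Vertices still open at the end become leaves.

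No open vertex descends from another. Hence the number of open arcs containing $I$ is at most the number of eventual leaves containing $\min I$. For a shape of order $m$ there are therefore at most $m$ trials at each length $k$. By (B1), its probability is at least
$$
\prod_pk_p^{-C}\prod_{k\ge2}(1-k^{-2})^m\ge C^{-m}.
$$
Probabilities sum to at most one, so there are at most $C^m$ shapes. The letters can be chosen in at most $4^{|g|+e(g)}\le16^m$ ways.

### 2. Reduction

Call a vertex *covered* if, for some overlap $O$ of a strict ancestor, its whole arc lies within distance $12|O|$ of $O$. A diagram is *reduced* if no inner vertex is covered.

For a divisor vertex $v$, the coefficient of its word in (A2) involves at most four divisors. Let $\mu_v$ be the minimum of these and 1. It depends only on the step and the word of $v$. Put $\Lambda(g)=\prod_v\mu_v^{-1}$.

*Consider the diagrams inside a given arc with steps up to a given one. If*
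$$
\Lambda(g)\le B^{|g|}
\tag{B2}
$$
*holds for the reduced ones, then $\Lambda(g)\le B^{77|g|}$ holds for all of them.*

We prove $\log_B\Lambda(g)\le|A_{\rm root}|+77e(g)$ by induction on the number of vertices. Replace the subtrees $g_j$ rooted at the maximal covered vertices by leaves with the same words, and let $A_j$ be their arcs. The result $g_0$ is reduced, and $e(g)=e(g_0)+\sum_je(g_j)$.

The $A_j$ lie in the neighborhoods of the overlaps of $g_0$, whose total length is at most $75e(g_0)$. Since they are leaves of $g_0$,
$$
\sum_j|A_j|\le\Big|\bigcup_jA_j\Big|+e(g_0)\le76e(g_0).
$$
Applying (B2) to $g_0$ and the induction hypothesis to the $g_j$ gives
$$
\log_B\Lambda(g)\le|A_{\rm root}|+e(g_0)+\sum_j\big(|A_j|+77e(g_j)\big)\le|A_{\rm root}|+77e(g).
$$

### 3. Integration variables

*The divisor vertices of a reduced diagram can be divided into nine families such that, in each family, either all leftmost flips are distinct or all rightmost flips are distinct.*

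A divisor vertex at the root forms its own family. Let $v$ be any other divisor vertex. Since $v$ is not covered and $|A_v|\le3k_v/2$, it has the following property:

(P) Every overlap of a strict ancestor that meets $A_v$ is shorter than $k_v/8$.

Let $p$ be the parent of $v$ and $O_v$ its overlap. By (P), the host extends beyond $A_v$ on exactly one side, by more than $k_v/8$ sites. We treat the vertices for which this is the right side, and assign to each its rightmost flip. The other case is symmetric.

We first show that $O_v$ contains a site $x_v$ that is a flip either of $v$ or of every strict ancestor of $v$. If $O_v$ contains no flip of $v$, it contains by definition a flip $x_v$ of $p$. The arc $A_p$ extends more than $k_v/8$ sites on both sides of $x_v$.

The first ancestor at which this flip disappeared would be a product vertex with $x_v$ in both children. One child would contain $A_p$, and the other would have length at least $k_v/4$. Their overlap would violate (P). So the flip persists.

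Now consider the vertices assigned to one site $y$.

*No three form a chain.* Suppose $v_1$ descends from $v_2$, and $v_2$ from $v_3$. The site $x_{v_2}$ is a flip of $v_2$ or $v_3$, so $x_{v_2}\le y$. Therefore $O_{v_2}\supset[y,\max A_{v_2}]$. The arc $A_{v_2}$ contains the host paired with $v_1$, so this interval is longer than $k_{v_1}/8$. It meets $A_{v_1}$ at $y$, contradicting (P).

*No three are pairwise unrelated by descent.* Among three arcs containing $y$, two have their longer part on the same side of $y$. Their intersection contains at least half of one of them. It lies in an overlap of their lowest common ancestor, again contradicting (P).

A partially ordered set without a chain of three is a union of two antichains. Hence at most four vertices are assigned to $y$. This gives four families for each side and proves the claim.

## Appendix C: Bounds for non-resonant fields

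Call fields $h^0\in[\delta,\pi-\delta]^{A_0}$ *non-resonant in the arc $A_0$ up to step $I$* if (B2) holds for all reduced diagrams inside $A_0$ with steps up to $I$. The divisors of a step involve only terms produced earlier, so this condition is meaningful step by step.

For such fields we prove two statements by induction over the steps, for all $A\subset A_0$ with $|A|\ge2$.

(a) After a step of length $k$, the terms $D_A,V_A$ are analytic in the polydisc of radius $r_{\min(|A|,k)}$ around $h^0$.

(b) For each word on $A$, the suprema of the moduli of its coefficients in $D_A$ and $V_A$ add up to at most
$$
\sum_g\epsilon^{|g|}\prod_v C_0\,\mu_v(h^0)^{-3}.
\tag{C1}
$$
The sum runs over diagrams with that root word, built from the completed steps, whose root is not a divisor vertex. The product runs over divisor vertices, and $C_0$ is a constant.

Initially the coefficients are at most $C|J|\le\epsilon^2/2$. This uses half the weight of the one-leaf diagrams. We reserve the other half for the terms $Q^{\rm diag}$.

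By parts 1 and 2 of Appendix B, statement (b) implies
$$
\|D_A\|_*+\|V_A\|_*\le\sum_{m\ge|A|}(C\epsilon B^{231})^m\le\theta^{|A|}.
\tag{C2}
$$

Assume (a) and (b) before a step $I$ of length $k$, and work in the polydisc of radius $r_k$.

*Stability of the divisors.* Apply (B2) to a single divisor vertex with a main leaf on $I$ and a diagonal leaf on $A$, where $I\subset A\subset I^+\cap A_0$. It shows that every divisor needed at this step is at least $B^{-3k}$ at $h^0$.

By (C2) and the Schwarz lemma, a term $D_{A'}$ with $|A'|\ge2$ differs from its value at $h^0$ by at most $2(\theta B^{10})^{|A'|}r_k$. Hence
$$
|d_A(h)-d_A(h^0)|\le Ckr_k.
$$
Every divisor thus retains at least half its size, and $|\mathrm{Im}\,d_A|\le1$.

*Second-order terms.* These occur inside $A_0$ only if $I^+\subset A_0$. Equation (A1) then gives $\|\mathcal L_{I^+}^{-1}\|\le B^{4k}$, for the supremum over $\tau$ of the operator norm.

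On the ball $\|Y\|\le3\theta^k$, the map $Q$ is bounded by $CB^{4k}\theta^{2k}$ and has Lipschitz constant $CB^{4k}\theta^k$. Equation (A3) therefore has a unique solution in this ball, analytic in the fields. For real fields the iteration preserves Hermiticity of $Y$, so $X$ is anti-Hermitian. The same is true of every $S[A]$.

Moreover, $\|X\|\le CB^{4k}\theta^k$ and $\|X-S\|\le CB^{8k}\theta^{2k}$. It follows that
$$
\|Q\|,\ \|\Psi\|\le CB^{8k}\theta^{2k}\le\tfrac12\epsilon^{|I^+|}.
\tag{C3}
$$
Each arc equals $I^+$ for at most one step, so the reserved half of the leaf weight bounds $Q^{\rm diag}$. A contribution to $\Psi(W)$ is recorded by a product vertex whose generator is a leaf on $I^+$, carrying the letters of the resulting word. Equation (C3) supplies the weight of that leaf.

*First-order generators.* Suppose $A=[x,y]$ extends $I$ on both sides. The four energy differences in (A2) are
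$$
d_0,\qquad d_0+d_L,\qquad d_0+d_R,\qquad d_0+d_L+d_R+d_{LR}.
$$
The increments come from the diagonal terms containing $x$ but not $y$, $y$ but not $x$, and both. Only terms meeting $I$ contribute, and the increments have supremum norm below one.

Consider the exponential kernel and the denominator in (A1). Their first differences are bounded by $C(\|d_L\|+\|d_{LR}\|)$ and $C(\|d_R\|+\|d_{LR}\|)$. Their mixed differences are bounded by $C(\|d_L\|\|d_R\|+\|d_{LR}\|)$. By the quotient rule for finite differences, the coefficient in $S_A$ is at most
$$
C\mu_v^{-3}\big(\|d_L\|\|d_R\|+\|d_{LR}\|\big)
$$
times the supremum of the corresponding coefficient of $V_I$.

Expanding the increments in diagonal words gives divisor vertices with two diagonal children or one. If $A$ extends $I$ on one side only, a first difference gives one diagonal child. If $A=I$, there is none. In each case the factor is at most $C\mu_v^{-3}$.

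*Commutators.* A nonzero product of two words is a word that inherits their letters outside the overlap. The words commute unless one of them has a flip in the overlap. A flip belonging only to the host survives in every nonzero product. Thus each contribution to $[W,S_A]$ is recorded by an admissible product vertex.

Inserting (C1) for the children now proves (b), with $C_0$ absorbing the constant in the bound on $S_A$ and a factor two. All modified terms have arcs of length at least $k$, which proves (a).

Let $G$ be the set of fields that are non-resonant in every arc of at most $N/2$ sites through the last step. We have obtained (11) and the first bound in (12). The contributions moved to $\mathcal R$ obey (C2) as well, and later unitary conjugations preserve their operator norms. Hence
$$
\|\mathcal R\|\le N\sum_{j>N/4}\theta^j\le2N\theta^{N/4}.
$$

## Appendix D: Probability of non-resonance

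Condition all fields to lie in $[\delta,\pi-\delta]$, an event of probability at least $e^{-C\delta N}$. The $\omega_n$ are then independent, with densities at most $C/\delta$.

Fix a step, an arc $A$ with $|A|\ge2$, and a configuration $s$ on $A$. The period average $\bar D_A(s)$ before that step is defined for fields that have been non-resonant in $A$ so far. On this set it is Lipschitz in the $\omega_n$, for the maximum norm, with constant
$$
C\delta^{-1}\theta^{|A|}/r_{|A|}\le\theta^{|A|/2}.
$$
For fields closer than $r_{|A|}$ this follows from the Schwarz lemma. The analytic continuation agrees with the recursion at the second point, by uniqueness in (A3). For more distant fields it follows from (C2).

Extend each such function to all fields in $A$, with the same Lipschitz constant and bound, by McShane's theorem [16]. Define the divisors everywhere through these extensions. If (B2) holds for all reduced diagrams with the extended divisors, induction over the steps shows that they are the true divisors. The fields then lie in $G$.

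Fix a reduced diagram and a family from Appendix B whose leftmost flips $x_v$ are distinct. Rightmost flips are treated by reflection. Choose one of the at most four energy differences $\bar d_v$ at each vertex of the family. Hold all variables other than the $\omega_{x_v}$ fixed. With a suitable sign,
$$
\Phi_v:=\pm\tfrac12\bar d_v=\omega_{x_v}+\sum_{\text{flips }n>x_v}\pm\,\omega_n\ \pm\tfrac12\sum_A\big[\bar D_A(s)-\bar D_A(s')\big].
\tag{D1}
$$
The last sum contains only arcs with $|A|\ge2$ that meet a flip. In particular, $\max A\ge x_v$.

Use the norm $\max_v4^{x_v}|\Delta\omega_{x_v}|$. In this norm the Lipschitz constant of $\Phi-\mathrm{id}$ is at most
$$
\sum_{j\ge1}4^{-j}+\max_v\sum_{A:\ |A|\ge2,\ \max A\ge x_v}\theta^{|A|/2}4^{x_v-\min A}\le\tfrac13+C\theta\le\tfrac12.
$$
Thus $\Phi$ is injective and its inverse is 2-Lipschitz. For a family of size $j$, the inverse enlarges volumes by at most $2^j$. The joint density of the $\bar d_v$ is therefore at most $(C/\delta)^j$.

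We have $|\bar d_v|\le Ck_v$, and $|1-e^{-id}|^{-1/2}$ is integrable over a period. Part 1 of Appendix B gives
$$
\Big\langle\prod_{v\in\text{family}}\min\big(1,|1-e^{-i\bar d_v}|\big)^{-1/2}\Big\rangle\le\prod_{v\in\text{family}}\frac{Ck_v}{\delta}\le(C/\delta)^{|g|}.
$$

There are nine families and at most four divisors per vertex. Hölder's inequality with 36 factors yields $\langle\Lambda(g)^{1/72}\rangle\le(C/\delta)^{|g|}$. Since $B^{1/72}=\delta^{-3}$, Markov's inequality gives
$$
\mathrm{Prob}\big(\Lambda(g)>B^{|g|}\big)\le(C\delta^2)^{|g|}.
\tag{D2}
$$

Let $E_A$ be the event that some reduced diagram with root arc $A$ violates (B2). It depends only on the fields in $A$. Summing (D2) with the bound on the number of diagrams gives $\mathrm{Prob}(E_A)\le\delta^{|A|}$.

We finally use the Lovász local lemma [17]. In this setting it states that if numbers $z_A\in[0,1)$ satisfy
$$
\mathrm{Prob}(E_A)\le z_A\prod_{A'\cap A\ne\emptyset}(1-z_{A'}),
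$$
then with probability at least $\prod_A(1-z_A)$ none of the events occurs.

Take $z_A=(2\delta)^{|A|}$. Since $\sum_{A\ni n}z_A\le C\delta$, the product in the hypothesis is at least $e^{-C\delta|A|}\ge2^{-|A|}$, so the hypothesis holds. Including the initial conditioning, we obtain $\mathrm{Prob}(G)\ge e^{-C\delta N}$. This completes the proof of the proposition.

## References

[1] M. Akila, D. Waltner, B. Gutkin, T. Guhr, J. Phys. A **49**, 375101 (2016).

[2] B. Bertini, P. Kos, T. Prosen, Phys. Rev. Lett. **121**, 264101 (2018).

[3] P. Braun, D. Waltner, M. Akila, B. Gutkin, T. Guhr, Phys. Rev. E **101**, 052201 (2020).

[4] D. Waltner, P. Braun, *Localization in the Kicked Ising Chain*, arXiv:2101.10057.

[5] S. J. Garratt, J. T. Chalker, *Many-body delocalisation as symmetry breaking*, arXiv:2012.11580.

[6] A. Chan, A. De Luca, J. T. Chalker, Phys. Rev. Research **3**, 023118 (2021).

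[7] B. Bertini, P. Kos, T. Prosen, *Exact Spectral Statistics in Strongly Localised Circuits*, arXiv:2110.15938.

[8] W. De Roeck, F. Huveneers, Phys. Rev. B **95**, 155129 (2017).

[9] J. Šuntajs, J. Bonča, T. Prosen, L. Vidmar, Phys. Rev. E **102**, 062144 (2020).

[10] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[11] W. De Roeck, A. Hannani, F. Huveneers, *A Proof of Many-Body Localization from the Limited Level Attraction Assumption*, arXiv:2612.37679.

[12] W. De Roeck, L. Giacomin, F. Huveneers, O. Prośniak, *Absence of Normal Heat Conduction in Strongly Disordered Interacting Quantum Chains*, arXiv:2408.04338.

[13] R. Kotecký, D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[14] J. Fröhlich, A. Pizzo, *Lie-Schwinger block-diagonalization and gapped quantum chains*, arXiv:1812.02457.

[15] D. A. Abanin, W. De Roeck, F. Huveneers, *A theory of many-body localization in periodically driven systems*, arXiv:1412.4752.

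[16] E. J. McShane, Bull. Amer. Math. Soc. **40**, 837 (1934).

[17] N. Alon, J. H. Spencer, *The Probabilistic Method* (Wiley), Lemma 5.1.1.
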